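\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nt}[thm]{Notation}
\newtheorem{facts}[thm]{Standard facts}

\newcommand{\CA}{$C^*$-algebra}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of the classification of simple nuclear
$C^*$-algebras of tracial topological rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lin's theorem that unital separable simple nuclear
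\CA s with tracial rank at most one which satisfy the UCT are classified by
$(K_0,K_0^+,[1],K_1,T)$. The proof starts from the definition of tracial rank,
and its main outside input is classical $KK$-theory. It uses no model algebras,
no $K$-theory with coefficients, no determinants or exponential length, and no
$\mathcal Z$-stability. The main device is to prescribe the $KK$-class of an
approximate homomorphism in the algebra of sequences that are Cauchy in the
uniform trace norm.
\end{abstract}

\section{Introduction}

Elliott's program asks for a description of simple nuclear \CA s in terms of
$K$-theory and traces. The first results in the finite case concerned algebras
presented as inductive limits, and they culminated in the work of Elliott, Gong
and Li \cite{EGL}. Lin replaced the presentation by an abstract hypothesis:
tracial rank zero in \cite{L3}, and tracial rank at most one in \cite{L4}.
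We give a new proof of the main theorem of \cite{L4}.

\begin{main}
Let $A$ and $B$ be unital separable simple nuclear \CA s with $TR(A)\le1$ and
$TR(B)\le1$ which satisfy the UCT. Then $A\cong B$ if and only if
$$
(K_0(A),K_0(A)_+,[1_A],K_1(A),T(A))\cong(K_0(B),K_0(B)_+,[1_B],K_1(B),T(B))
$$
by an isomorphism which respects the pairing of $K_0$ with traces.
\end{main}

Lin's proof compares $A$ with an AH model. It uses the classification in tracial
rank zero, a theorem on the range of the invariant, and a close study of
exponential length and of the unitary group modulo commutators. The theorem is
now also a case of the classification of $\mathcal Z$-stable algebras (see
\cite{GLN} and the history in \cite{CGSTW}). The most economical proof of that
much more general result known to us is due to Carri\'on, Gabe, Schafhauser,
Tikuisis and White \cite{CGSTW}, who develop a method of Schafhauser \cite{S1}.
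On that route one first proves $\mathcal Z$-stability. One then classifies maps
into the tracial sequence algebra, using Connes' theorem and complemented
partitions of unity. Their lifts are classified by means of the
Elliott--Kucerovsky theorem and a $KK$-uniqueness theorem, which Szab\'o
\cite{Sz} has recently proved in full generality. Finally the obstruction group
for lifts is computed in terms of total $K$-theory and Hausdorffized algebraic
$K_1$. This computation, like the study of unitaries in \cite{L4}, serves to make
successive approximate homomorphisms agree up to unitary equivalence.

We keep the idea of lifting, but we never compute the obstruction group. Let $E$
be the algebra of bounded sequences in $B$ which are Cauchy in the uniform trace
norm, modulo norm null sequences. It contains $B$ as the constant sequences, and
it is an extension
$$
0\longrightarrow J\longrightarrow E\longrightarrow\M_B\longrightarrow0
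$$
of the tracial completion $\M_B$ by the trace-kernel ideal $J$. An isomorphism of
invariants gives an isomorphism $\theta:\M_A\to\M_B$ and a class
$\kappa\in KK(A,B)$, and these agree in $KK(A,\M_B)$. An existence theorem lifts
$\theta|_A$ to a homomorphism $\phi:A\to E$ whose class \emph{in $KK(A,E)$} is
$\kappa$. Passing to a subsequence is an endomorphism of $E$ which is the identity
on $B$ and on $E/J$. It follows formally (Lemma \ref{key}) that any two
subsequences of $\phi$ have difference zero in $KK(A,J)$. By a uniqueness
theorem, $\phi$ then converges, up to unitaries, to a homomorphism $A\to B$. One
more application of existence and uniqueness turns this into an isomorphism.

A second simplification is Lemma \ref{room}. It finds an absorbing representation
already inside any given lift, orthogonal to the part that matters. The classical
stable uniqueness theorem therefore suffices, and there is no stabilization to
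remove afterwards.

The deepest results that we quote are the UCT and the facts about absorbing
representations in Theorem \ref{classical}. No result of \cite{L4} or
\cite{CGSTW} on the structure or classification of \CA s is used. Several ideas
are borrowed, however. Section 2 consists of variants of arguments in \cite{L4}.
Tracial completions are due to Ozawa \cite{O}, and the theorems of Section 3 are
special cases of results in \cite{CC} and \cite{ET}; for our algebras they have
elementary proofs. The division into Theorems \ref{unique} and \ref{exist}
follows \cite{S1,CGSTW}, and Lemma \ref{room} is in the spirit of property (SI) of
Matui and Sato \cite{MS}. Intertwining by passing to subsequences goes back to
Kirchberg and Phillips; see \cite{P} and \cite[Theorem 4.3]{G}. Lemma
\ref{dense} adapts Schafhauser's rigidity argument \cite{S2}, which assumes that
an embedding is already given. Our contribution is the use of $KK(A,E)$ to
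produce that embedding, and the resulting direct proof. Tracial completions and
Cuntz pairs also appear together in the recent preprint \cite{X} on group
actions. We have not compared the arguments in detail and claim no priority over
it.

The paper is organized as follows. Section 2 contains the definition of tracial
rank and its elementary consequences. Section 3 describes the tracial completion.
The uniqueness theorem is in Section 4, the existence theorems are in Section 5,
and the classification theorem is in Section 6.

\medskip
We use the following conventions. Homomorphisms preserve adjoints, and $B$ is a
unital \CA\ whose space $T(B)$ of tracial states is not empty.

(i) For self-adjoint $x\in M_k(B)$ put $\hat x(\tau)=(\tau\otimes{\rm Tr})(x)$.
The functions $\hat x$, $x\in B_{sa}$, are dense in the space $\Aff T(B)$ of
continuous real affine functions, since they form a subspace which contains the
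constants and separates points.

(ii) We write $\precsim$ for Cuntz subequivalence. For a projection $e$, the
relation $e\precsim b$ means that $e=w^*w$ for some $w\in\overline{bB}$.

(iii) Put $\|x\|_2=\max_{\tau\in T(B)}\tau(x^*x)^{1/2}$. By polynomial
approximation, continuous functional calculus is uniformly
$\|\cdot\|_2$-continuous on bounded sets of normal elements.

(iv) Put $B_\infty=\ell^\infty(B)/c_0(B)$, and let $\iota=\iota_B:B\to B_\infty$ be
the constant embedding. Let $J=J_B$ be the ideal of sequences with
$\|x_n\|_2\to0$, and let $q:B_\infty\to B^\infty=B_\infty/J$ be the quotient map.
Projections and unitaries in $B_\infty$ are represented by sequences of the same
kind.

(v) A positive element $(x_n)$ of $B_\infty$ or $B^\infty$ is \emph{large} if
$\liminf_n\min_\tau\tau(x_n)>0$.

(vi) The \emph{diagonal argument} is the following standard fact. Suppose that
countably many $*$-polynomial equations with coefficients in $B_\infty$ are given,
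and that any finitely many of them can be solved in contractions to any accuracy.
Then they have an exact common solution. Conditions of the form $x\in1+J$ may be
included.

\section{Definition and elementary properties of simple TAI \CA s}

\begin{df}\label{def}
Let $\mathcal I$ be the class of finite direct sums of algebras $M_l$ and
$M_l(C[0,1])$. A unital simple \CA\ $A$ is \emph{TAI}, or has $TR(A)\le1$, if the
following holds. For every finite set $\mathcal F\subset A$, every $\ep>0$ and
every nonzero $a\in A_+$, there is a subalgebra $C\in\mathcal I$ with unit
$p\neq0$ such that
$$
\|[x,p]\|<\ep\ \text{ and }\ {\rm dist}(pxp,C)<\ep\quad(x\in\mathcal F),
\qquad\text{and}\qquad 1-p\precsim a .
$$
One gets the same class if $[0,1]$ is replaced by arbitrary finite complexes of
dimension at most one \cite[Theorem 7.1]{L1}. The same identification is made in
\cite[5.2]{L4}.
\end{df}

\begin{facts}\label{frames}
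A \emph{frame} in $M_l(C[0,1])$ is a sequence $r_1,\dots,r_l$ of orthogonal rank
one projections. Any two frames are unitarily conjugate, projections of the same
rank are equivalent, and the invertible elements are dense. A path of
self-adjoint or unitary matrices can be perturbed so as to have simple spectrum.
Hence a self-adjoint element with eigenvalue functions
$\lambda_1\ge\dots\ge\lambda_l$ is a norm limit of elements $\sum\lambda_jr_j$,
where $(r_j)$ is a frame. Likewise a unitary is a norm limit of elements
$\sum e^{i\lambda_j}r_j$, where the $\lambda_j$ are continuous and
$\lambda_1\ge\dots\ge\lambda_l\ge\lambda_1-2\pi$. Every tracial state is an
average of the normalized traces $\tr$ at points of $[0,1]$.

We apply these facts to $C\in\mathcal I$ one summand at a time, and $l$ always
denotes the size of the summand in question.
\end{facts}

\emph{From now on $B$ is a unital separable infinite dimensional simple \CA\ with
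$TR(B)\le1$.} By Glimm's lemma, every nonzero hereditary subalgebra of $B$ or
$M_k(B)$ contains any prescribed finite number of orthogonal, Cuntz equivalent,
nonzero positive elements. In particular, given a nonzero $a\in M_k(B)_+$, there is
a nonzero $a_0\in B_+$ with $a_0\otimes1_k\precsim a$. Amplifying \ref{def} now shows
that $TR(M_k(B))\le1$. So all results about $B$ apply to $M_k(B)$.

\begin{lem}\label{approx}
The space $T(B)$ is not empty. Given a nonzero $a\in B_+$, there are subalgebras
$C_n\in\mathcal I$ of $B$ with units $p_n$, and unital completely positive maps
$\Lambda_n:B\to C_n$, such that

{\rm(1)} $\|[x,p_n]\|\to0$ and $\|p_nxp_n-\Lambda_n(x)\|\to0$ for all $x\in B$;

{\rm(2)} $1-p_n\precsim a$ and $\|1-p_n\|_2\to0$;

{\rm(3)} the least size $l$ of a summand of $C_n$ tends to infinity;

{\rm(4)} $\limsup_n\max_{t\in T(C_n)}t(\Lambda_n(x))\le\max\hat x$ for all
$x\in B_{sa}$.

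\noindent
In particular $(\Lambda_n)$ is asymptotically multiplicative, and
$\|x-\Lambda_n(x)\|_2\to0$ for all $x\in B$.
\end{lem}

\begin{proof}
Let $a_n$ be one of $n$ orthogonal, equivalent, nonzero positive elements of
$\overline{aBa}$. Apply \ref{def} with $a_n$, $\ep=1/n$ and the first $n$ terms of
a dense sequence. Then $\tau(1-p_n)\le1/n$ for all $\tau\in T(B)$. The identity of
$C_n$ approximately factors through finite dimensional algebras. So Arveson's
theorem gives a unital completely positive map $p_nBp_n\to C_n$ which almost
fixes any given finite subset of $C_n$. Composing with the compression by $p_n$,
we get $\Lambda_n$ satisfying (1).

If $t_n\in T(C_n)$, then every weak$^*$ limit point of $t_n\circ\Lambda_n$ is a
tracial state of $B$. This proves $T(B)\ne\emptyset$ and (4). If (3) failed, a
limit point of the $\Lambda_n$ followed by point evaluations would be a unital
homomorphism from $B$ to some $M_l$, which is impossible.
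\end{proof}

We keep the notation $C_n,p_n,\Lambda_n$, with $a=1$ unless we say otherwise.

\begin{lem}\label{compare}
If $e\in B$ is a projection, $b\in B$ is a positive contraction and
$\tau(e)<\tau(b)$ for all $\tau\in T(B)$, then $e\precsim b$.
\end{lem}

\begin{proof}
Choose $\eta>0$ with $\hat e+4\eta\le\hat b$. Glimm's lemma and functional
calculus give positive contractions $x,y\in\overline{bBb}$ with $xy=y\ne0$ and
$\hat x\le\eta$. Then $c=(1-x)b(1-x)$ lies in $\overline{bBb}$, is orthogonal to
$y$, and satisfies $\hat c\ge\hat e+2\eta$.

Apply \ref{approx} with $a=y$, and let $n$ be large. Then $e$ is close to, and so
equivalent to, a sum of projections $e_0\le1-p_n$ and $e_1\in C_n$. By
\ref{approx}(4) we have $t(e_1)+\eta<t(\Lambda_n(c))$ for all $t\in T(C_n)$. So if
$e_1$ has rank $m\ge1$ in some summand, the $m$-th eigenvalue of $\Lambda_n(c)$
exceeds $\eta$ at every point of that summand. By \ref{frames} there is a
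projection $r\in C_n$, equivalent to $e_1$, with $rcr\ge(\eta/2)r$. Hence
$e_1\precsim c$ and $e_0\precsim y$, so that $e\precsim y+c\precsim b$.
\end{proof}

\begin{lem}\label{ideal}
{\rm(1)} Every separable subset of $J$ lies in $eJe$ for some projection $e\in J$.

{\rm(2)} If $e\in J$ is a projection and $c\in B_\infty$ is large, then there are
$w_1,w_2,\ldots\in\overline{cB_\infty}$ with $w_i^*w_j=\dt_{ij}e$.
\end{lem}

\begin{proof}
(1) It suffices to find $e$ with $eh=h$ for a single positive contraction
$h\in J$, namely a strictly positive element of the \CA\ generated by the set.
Working coordinatewise, it suffices to prove the following. If $h\in B$ is a
positive contraction with $\hat h<\dt^2<1$, then there is a projection $e\in B$ with
$\hat e<2\dt$ and $\|(1-e)h\|<2\dt$.

For large $n$, all tracial states of $C_n$ are less than $\dt^2$ on $\Lambda_n(h)$.
So its eigenvalues satisfy $\lambda_j\le\dt$ for $j>\lceil\dt l\rceil$. Take frames
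which nearly diagonalize $\Lambda_n(h)$, and let $e$ be the sum of $1-p_n$ and the
first $\lceil\dt l\rceil$ projections of each frame.

(2) We may represent $c$ by positive contractions $c_n$, with $\hat c_n>2\dt>0$ for
large $n$, and $e$ by projections $e_n$. By \ref{compare},
$e_n\precsim(c_n-\dt)_+$ for large $n$. This gives $w_1\in B_\infty$ with
$w_1^*w_1=e$ and $g(c)w_1=w_1$, where $g(s)=\min(s/\dt,1)$. Thus
$w_1\in\overline{cB_\infty}$. The element $(1-w_1w_1^*)c(1-w_1w_1^*)$ is large,
lies in $\overline{cB_\infty}$, and is annihilated by $w_1^*$. Repeat the argument
with it in place of $c$, and continue.
\end{proof}

\section{The structure of the tracial completion}

\begin{df}
Let $E\subset B_\infty$ be the $C^*$-subalgebra of $\|\cdot\|_2$-Cauchy sequences.
It contains $J$ and $\iota(B)$. The \emph{tracial completion} of $B$ is
$\M=\M_B=E/J\subset B^\infty$. It contains $B$. The traces $\tau\in T(B)$ extend to
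$\M$, and so do the notations $\hat x\in\Aff T(B)$ and $\|x\|_2$. It is immediate
from the definition that $\|\cdot\|_2$ is a norm on $\M$, and that the unit ball of
$\M$ is the $\|\cdot\|_2$-completion of the unit ball of $B$. In particular a
bounded sequence in $\M$ defines an element of $B^\infty$. The tracial completion
of $M_k(B)$ is $M_k(\M)$.
\end{df}

\begin{lem}\label{two}
{\rm(1)} For $x\in B$ there are unitaries $v_n\in C_n$ with
$\limsup_n\|x-v_n\|_2\le\|x^*x-1\|_2$. Hence every unitary in $B^\infty$ is
represented by a sequence of unitaries in $B$.

{\rm(2)} Let $e,f\in B^\infty$ be projections, represented by positive contractions
$e_n,f_n$ such that $\limsup_n\max(\hat e_n-\hat f_n)\le0$. Then $ueu^*\le f$ for some
unitary $u\in B^\infty$. If $\|\hat e_n-\hat f_n\|\to0$, then $ueu^*=f$.

{\rm(3)} If $g\in\Aff T(B)$, $0<g<1$ and $\ep>0$, then there is a positive
contraction $y\in B$ with $\|\hat y-g\|<\ep$ and $\widehat{y-y^2}<\ep$.
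\end{lem}

\begin{proof}
(1) Take an invertible $y_n\in C_n$ within $1/n$ of $\Lambda_n(x)$, and put
$v_n=y_n|y_n|^{-1}$. Then
$\|y_n-v_n\|_2=\||y_n|-p_n\|_2\le\|y_n^*y_n-p_n\|_2\to\|x^*x-1\|_2$. For the last
statement use the unitaries $v_n+1-p_n$.

(2) Let $x,y\in M_l$ be diagonal, with decreasing entries in $[0,1]$. Round the
entries to $0$ or $1$. This gives projections $x',y'$, one of which dominates the
other, so $\tr(x'(1-y'))=(\tr x'-\tr y')_+$. Also
$\tr|x-x'|\le2\tr(x-x^2)$, and likewise for $y$. Hence
$$
\tr(x(1-y))\le(\tr x-\tr y)_++4\tr(x-x^2)+4\tr(y-y^2).
$$
Now let $a,b\in B$ be positive contractions. Take frames which nearly diagonalize
$\Lambda_n(a)$ and $\Lambda_n(b)$, and conjugate the first to the second. Apply the
inequality at each point, and use \ref{approx}(4). We get
$$
\inf_{u\in U(B)}\|(1-b)ua\|_2^2\le\inf_{u\in U(B)}\max_\tau\tau(uau^*(1-b))
\le\max(\hat a-\hat b)_++4\max\widehat{a-a^2}+4\max\widehat{b-b^2}.
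$$
For $a=e_n$ and $b=f_n$ the right side tends to $0$. This gives $u$. If
$\|\hat e_n-\hat f_n\|\to0$, the traces of the projection $f-ueu^*$ tend uniformly to
$0$, so it is zero.

(3) Choose $b\in B_{sa}$ with $0<\hat b<1$ and $\|\hat b-g\|<\ep/2$. By
\ref{approx}(4), for large $n$ the function $m(s)=\tr(\Lambda_n(b)(s))$ takes values
in $[0,1]$ on each summand. Let $y\in C_n$ be diagonal, with entries
$y_j=\min(1,(lm-j+1)_+)$. Then $\tr y(s)=m(s)$, so $y$ and $\Lambda_n(b)$ have the
same traces. At each point at most one entry of $y$ differs from $0$ and $1$, so
$\widehat{y-y^2}<\ep$ for large $n$.
\end{proof}

\begin{thm}\label{rr}
$\M$ has real rank zero, and $K_1(\M)=0$.
\end{thm}

\begin{proof}
On the unit circle let $g_\dt(z)=\min(1,(2-d(z,-1)/\dt)_+)$, where $d$ is arc
length. The set
$$
\Omega_\ep=\{u\in U(\M):\|g_\dt(u)\|_2<\ep\text{ for some }\dt>0\}
$$
is open in norm. We show that it is dense in norm.

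Let $u\in U(\M)$ and $0<\eta<1$. Fix $0<\dt<1/4$ with $8\dt/\eta<\ep^2/8$. By
\ref{two}(1) and \ref{frames}, $u$ is approximated in $\|\cdot\|_2$, as closely as
we like and with $n$ as large as we like, by unitaries
$u'=(1-p_n)+\sum e^{i\lambda_j}r_j$. Here the sum runs over frames in all summands
of $C_n$, and $\lambda_1\ge\dots\ge\lambda_l\ge\lambda_1-2\pi$ in each. Put
$$
v=(1-p_n)+\sum e^{-i\eta j/l}r_j .
$$
At each point the numbers $\lambda_j-\eta j/l$ are at least $\eta/l$ apart, and they
lie in an interval of length $2\pi+1$. So at most $2(4\dt l/\eta+1)$ eigenvalues of
$u'v$ lie in the support of $g_\dt$. Hence $\|g_\dt(u'v)\|_2<\ep/2$ once $n$ is
large. Since $\dt$ was fixed in advance, $uv\in\Omega_\ep$ as soon as
$\|u-u'\|_2$ is small enough. Finally $\|uv-u\|\le\eta$.

By Baire's theorem, the unitaries $u$ with $\lim_{\dt\to0}\|g_\dt(u)\|_2=0$ are dense
in norm. Take such a $u$, and let $k$ be a bounded function on its spectrum which
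is continuous except at $-1$. The elements $(k(1-g_\dt))(u)$ converge in
$\|\cdot\|_2$ to an element $k(u)\in\M$. The map $k\mapsto k(u)$ is a homomorphism
which extends the continuous functional calculus. Taking $k=\arg$, we see that $u$
is an exponential. So $U(\M)$ is connected. The same holds for $M_k(\M)$, and
therefore $K_1(\M)=0$.

Let $x\in\M$ be a self-adjoint contraction and $0<\eta<1$. Choose $u$ as above so
close to $-e^{ix}$ that $u=-e^{iy}$ with $y=y^*$ and $\|x-y\|<\eta$. Put
$k(-e^{is})=s+\eta$ for $s\ge0$ and $k(-e^{is})=s-\eta$ for $s<0$. Then $k(u)$ is
self-adjoint and invertible, and $\|k(u)-x\|<2\eta$. So $\M$ has real rank zero.
\end{proof}

Recall that real rank zero passes to corners, and implies that self-adjoint
elements are norm limits of self-adjoint elements with finite spectrum \cite{BP}.

\begin{thm}\label{K0}
{\rm(1)} If $e,f\in M_k(\M)$ are projections and $\hat e\le\hat f$, then
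$e\precsim f$. If $\hat e=\hat f$, they are equivalent.

{\rm(2)} Every $g\ge0$ in $\Aff T(B)$ equals $\hat e$ for a projection $e$ in some
$M_k(\M)$.

\noindent Consequently $K_0(\M)\cong\Aff T(B)$ via $[e]\mapsto\hat e$.
\end{thm}

\begin{proof}
(1) We may assume $k=1$. Given $\ep>0$, by \ref{two} there is a unitary $u\in B$
such that $x=eu^*(1-f)ue$ satisfies $\hat x<\ep/8$. Approximate $x$ within $1/8$
by a self-adjoint element of $e\M e$ with finite spectrum. Let $e'\le e$ be the
spectral projection of that element for $(-\infty,1/4]$. Then
$(e-e')x(e-e')\ge(e-e')/8$, so $\widehat{e-e'}<\ep$. Also
$e'u^*fue'\ge\frac58e'$, so there is $v_1$ with $v_1^*v_1=e'$ and $v_1v_1^*\le f$.

Repeat this with $e-v_1^*v_1$ and $f-v_1v_1^*$, and so on, with $\ep\to0$. The series
$\sum v_n$ converges in $\|\cdot\|_2$ to $v\in\M$ with $v^*v=e$ and $vv^*\le f$. If
$\hat e=\hat f$, then $\|f-vv^*\|_2=0$.

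(2) Take $k>\|g\|+1$. By \ref{two}(3) for $M_k(B)$ and real rank zero, there are
projections $e_n\in M_k(\M)$ with $g+2^{-n-1}<\hat e_n<g+2^{-n}$. By (1) we may assume
that they decrease. They converge in $\|\cdot\|_2$ to the required projection.
\end{proof}

\begin{thm}\label{tracial}
Let $A$ satisfy the same hypotheses as $B$, and let $\tau\mapsto\tau'$ be an affine
homeomorphism from $T(B)$ onto $T(A)$. Then there is an isomorphism
$\theta:\M_A\to\M_B$ with $\tau\circ\theta=\tau'$ for all $\tau\in T(B)$.
\end{thm}

\begin{proof}
Call a unital homomorphism $\alpha$ from a unital subalgebra $N\subset\M_A$ to
$\M_B$ \emph{compatible} if $\tau\circ\alpha=\tau'|_N$ for all $\tau$. Such a map is
isometric for $\|\cdot\|_2$. If $N$ is finite dimensional, a compatible map exists:
by \ref{K0}, the diagonal matrix units can be sent, one at a time, to orthogonal
projections with the right traces, and projections with equal traces are
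equivalent.

There are finite dimensional unital subalgebras $N_n\subset\M_A$ such that every
contraction $x\in\M_A$ is a $\|\cdot\|_2$-limit of contractions $x_n\in N_n$. Indeed,
the algebras $C_n+\C(1-p_n)$ for $A$ have this approximation property. A summand
$M_l(C[0,1])$ is generated by its matrix units and one self-adjoint element of
$e_{11}\M_Ae_{11}$. By \ref{rr} this element can be moved slightly in norm so as to
have finite spectrum.

\emph{Claim.} Let $N$ be finite dimensional, let $\alpha:N\to\M_B$ be compatible,
and let $\ep>0$. For all large $n$ there is a compatible $\alpha':N_n\to\M_B$ with
the following property. For each contraction $x\in N$ there is a contraction
$x'\in N_n$ with $\|x-x'\|_2<\ep$ and $\|\alpha(x)-\alpha'(x')\|_2<\ep$.

Choose any compatible maps $\alpha_n:N_n\to\M_B$. As they are isometric, the formula
$\beta(x)=(\alpha_n(x_n))_n$ defines a unital homomorphism $\beta:N\to B^\infty$. Let
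$(e^i_{jk})$ be matrix units for $N$. By \ref{two}(2) there are $v_i\in B^\infty$
with $v_i^*v_i=\beta(e^i_{11})$ and $v_iv_i^*=\alpha(e^i_{11})$. The unitary
$u=\sum_{i,j}\alpha(e^i_{j1})v_i\beta(e^i_{1j})$ conjugates $\beta$ to $\alpha$.
Represent $u$ by unitaries $u_n$, using \ref{two}(1). Since the unit ball of $N$ is
compact, $\alpha'=\Ad u_n\circ\alpha_n$ works for large $n$. This proves the claim.

Now go back and forth. At step $k$ apply the claim with $\ep=2^{-k}$, alternately
to the map just constructed and, with $A$ and $B$ exchanged, to its inverse. We
get compatible isomorphisms $\theta_k:P_k\to Q_k$ between finite dimensional
subalgebras of $\M_A$ and $\M_B$. By taking $n$ large at each step, we arrange that
every contraction in $\M_A$ is a $\|\cdot\|_2$-limit of contractions $x_k\in P_k$,
and similarly for $\M_B$ and the $Q_k$. The claim gives
$$
\|\theta_k(x_k)-\theta_m(x_m)\|_2\le2^{2-k}+\|x_k-x_m\|_2\qquad(m>k).
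$$
So $\theta(\lim x_k)=\lim\theta_k(x_k)$ defines a compatible homomorphism. The maps
$\theta_k^{-1}$ define its inverse in the same way.
\end{proof}

\section{A uniqueness theorem}

In this section $A$ is a unital separable simple nuclear \CA\ with $TR(A)\le1$. We
allow $A=\C$.

\begin{nt}\label{KK}
For any \CA\ $D$, let $KK(A,D)$ be the direct limit of the groups $KK(A,D_0)$ over
the separable subalgebras $D_0\subset D$. As $A$ is nuclear, every extension gives a
six-term exact sequence in the second variable. If $A$ satisfies the UCT
\cite{RS}, then
$$
0\to{\rm Ext}(K_*(A),K_{*+1}(D))\to KK(A,D)\to{\rm Hom}(K_*(A),K_*(D))\to0
$$
is exact. This holds also for nonseparable $D$, because $K_*(A)$ is countable and
the limit is countably directed. See \cite{Bl} and \cite[Appendix B]{CGSTW}.

Let $I$ be an ideal of $D$, and put $P=\{(x,y)\in D\oplus D:x-y\in I\}$. The
extension $0\to I\oplus0\to P\to D\to0$ is split by the diagonal map $\Delta$, so
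$$
KK(A,P)=KK(A,I)\oplus\Delta_*KK(A,D).
$$
Suppose that homomorphisms $\phi,\psi:A\to D$ agree modulo $I$. The class
$[\phi,\psi]\in KK(A,I)$ of this \emph{Cuntz pair} is the first component of the
class of $(\phi,\psi):A\to P$. It is natural in $A$ and in $(D,I)$. Its image in
$KK(A,D)$ is $[\phi]-[\psi]$, and $[\phi,\psi]+[\psi,\chi]=[\phi,\chi]$.
\end{nt}

We quote the following classical facts. As usual $\LL$ and $\K$ denote the
adjointable and the compact operators on a Hilbert module.

\begin{thm}\label{classical}
Let $D$ be a unital separable \CA\ and $\sigma:A\to D$ a unital homomorphism. Put
$H=\ell^2(D)\oplus\ell^2(D)$ and
$\rho=(\sigma\oplus\sigma\oplus\cdots)\oplus0:A\to\LL(H)$. Let $Y$ be a countably
generated Hilbert $D$-module, and put $I=\K(Y\oplus H)$.

{\rm(1)} Suppose that $\phi,\psi:A\to\LL(Y)$ agree modulo $\K(Y)$ and that
$[\phi\oplus\rho,\psi\oplus\rho]=0$ in $KK(A,I)$. Then there are unitaries
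$u_n\in1+I$ with $u_n(\phi\oplus\rho)(a)u_n^*\to(\psi\oplus\rho)(a)$ for all $a\in A$.

{\rm(2)} Suppose that an extension of $A$ by $I$ has class zero in $KK^1(A,I)$, and
that its Busby invariant is the direct sum of a homomorphism $A\to\LL(Y)/\K(Y)$ and
the map induced by $\rho$. Then the extension splits.

{\rm(3)} Every element of $KK(A,I)\cong KK(A,\K(H))$ has the form $[\rho',\rho]$,
where $\rho':A\to\LL(H)$ agrees with $\rho$ modulo $\K(H)$.
\end{thm}

Indeed, since $A$ is simple and nuclear, $\sigma\oplus\sigma\oplus\cdots$ absorbs all
unital representations \cite{L2,DE2}. So, by Kasparov's stabilization theorem
\cite{K}, $\rho$ absorbs all representations. For an absorbing representation, (1)
is the stable uniqueness theorem of Dadarlat and Eilers \cite{DE1}, (2) follows
from the definition of ${\rm Ext}(A,I)=KK^1(A,I)$, and (3) comes from Thomsen's
description of $KK$ \cite{T}; see also \cite[Section 5]{CGSTW}. These results are
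usually stated for $Y=\ell^2(D)$. The general case follows because
$\rho\cong\rho\oplus\rho$ and $Y\oplus H\cong\ell^2(D)$.

The next lemma puts us in this situation inside $B_\infty$.

\begin{lem}\label{room}
Let $\theta:A\to B^\infty$ be a homomorphism such that $\theta(1)$ and $1-\theta(1)$
are large. Let $S\subset B_\infty$ be a separable $C^*$-subalgebra with
$q(S)=\theta(A)$. Put $S_0=S\cap J$, and let $\pi:S\to A$ be the quotient map.

Then there are a $C^*$-subalgebra $I\subset J$ with $S_0\subset I$ and
$SI\subset I$, and data $D,\sigma,Y$ as in \ref{classical}, such that
$I\cong\K(Y\oplus H)$ and each $x\in S$ multiplies $I$ as an operator of the form
$\mu(x)\oplus\rho(\pi(x))$ on $Y\oplus H$.
\end{lem}

\begin{proof}
Since $A$ is simple, $\theta(a)$ is large for every nonzero $a\in A_+$. The closed
right ideal
$$
R=\{y\in B_\infty:S_0y=0\}
$$
is invariant under left multiplication by $S$. So $A=S/S_0$ acts on $R$, and we write
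$a\cdot y$ for this action. By \ref{ideal}(1) there is a projection $e\in J$ with
$S_0\subset eJe$. Note that $1-e\in R$. Fix a positive contraction $h\in S$ with
$\pi(h)=1$.

We first find matrix units $(f_{ij})_{i,j\ge1}$ and an element $v$ in $B_\infty$ with
$$
[S,f_{ij}]=0,\qquad S_0f_{ij}=0,\qquad hf_{ij}=f_{ij},\qquad v^*v=e,\qquad f_{11}v=v.
\eqno(*)
$$
By the diagonal argument, it is enough to satisfy the first condition within $6\ep$
for finitely many given self-adjoint elements $x\in S$, and the others exactly.

Apply \ref{def} in $A$ to the elements $\pi(x)$. We get $C\in\mathcal I$ with unit
$p$, and self-adjoint $x'\in C$ with $\|\pi(x)p-x'\|<2\ep$. Select one summand
$M_l(C[0,1])$ of $C$, with matrix units $(e_{km})$. Let $x''$ be the value of $x'$
at $0$, regarded as a constant function in this summand. Let $g\ge0$ be a nonzero
scalar function in this summand, supported where every $x'$ is within $\ep$ of
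$x''$. (If the summand is $M_l$, let $x''$ be the component of $x'$ and let $g$ be
the unit.) Then
$$
\|(\pi(x)-x'')\cdot y\|\le3\ep\|y\|\qquad\text{for all }y\in\overline{g\cdot R}.
$$
Let $b\in S$ be positive with $\pi(b)=ge_{11}$. The element $b(1-e)b$ is large and
lies in $ge_{11}\cdot R$. So \ref{ideal}(2) gives
$w_1,w_2,\ldots\in\overline{ge_{11}\cdot R}$ with $w_i^*w_j=\dt_{ij}e$. Put
$$
f_{ij}=\sum_{k=1}^l(e_{k1}\cdot w_i)(e_{k1}\cdot w_j)^*,\qquad v=w_1 .
$$
The $f_{ij}$ are matrix units lying in $\overline{g\cdot R}$, and the last four
conditions in $(*)$ hold. Multiplying $f_{ij}$ on either side by an element of
$\pi^{-1}(e_{km})$ gives $(e_{k1}\cdot w_i)(e_{m1}\cdot w_j)^*$. So $f_{ij}$ commutes
with a self-adjoint $\tilde x\in\pi^{-1}(x'')$. Since
$\|(x-\tilde x)f_{ij}\|\le3\ep$ for all $i,j$, we get $\|[x,f_{ij}]\|\le6\ep$. Thus
$(*)$ has an exact solution.

Put $f=f_{11}$ and $s_i=f_{i1}$. The projection $f$ has infinitely many orthogonal
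copies, so $f\in J$. By $(*)$, the formula $\sigma(\pi(x))=xf$ defines a unital
homomorphism $\sigma:A\to fJf$, and $xs_i=s_i\sigma(\pi(x))$ for $x\in S$.

The element $(1-h)(1-e)(1-h)$ is large, and it is annihilated by $S$ because
$S(1-h)\subset S_0$. So \ref{ideal}(2) gives $z_1,z_2,\dots$ with
$z_i^*z_j=\dt_{ij}f$ and $Sz_i=0$.

Let $D\subset fJf$ be the \CA\ generated by $\sigma(A)$ and $vS_0v^*$. Let $Y$ be the
closed span of $S_0v^*D$, and let $H$ be the closed span of all $s_iD$ and $z_iD$.
With the inner product $y^*y'$ these are countably generated Hilbert $D$-modules.
They are orthogonal because $S_0s_i=S_0z_i=0$, and $s_i^*z_j=0$ because $hs_i=s_i$
and $hz_j=0$. Both modules are invariant under $S$, which acts on
$H\cong\ell^2(D)\oplus\ell^2(D)$ as $\rho\circ\pi$. Let $I$ be the closed span of
$(Y+H)(Y+H)^*$. Then $I\subset J$ and $I\cong\K(Y\oplus H)$. Finally $I$ contains
$S_0v^*vS_0=S_0S_0$, and therefore contains $S_0$.
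\end{proof}

\begin{df}
Let $\theta:A\to B^\infty$ be a unital homomorphism. A \emph{lift} of $\theta$ is a
homomorphism $\phi:A\to M_2(B_\infty)$ with $q\circ\phi=\theta\oplus0$. We call the
lift \emph{unital} if $\phi(1)=1\oplus0$, and then we regard it as a map into
$B_\infty$. Two lifts have a class $[\phi,\psi]\in KK(A,M_2(J))=KK(A,J)$.

Below, Lemma \ref{room} is always applied to $M_2(B)$ and $\theta\oplus0$. Any
separable subset of $q^{-1}(\theta(A)\oplus0)$ can be put inside $S$.
\end{df}

\begin{thm}\label{unique}
If $\phi$ and $\psi$ are lifts of $\theta$ with $[\phi,\psi]=0$, then
$\psi=\Ad u\circ\phi$ for a unitary $u\in1+M_2(J)$. If both lifts are unital, one can
take $u\in1+J$.
\end{thm}

\begin{proof}
Choose $S$ containing $\phi(A)$ and $\psi(A)$ such that $[\phi,\psi]=0$ already in
$KK(A,S_0)$, and apply \ref{room}. The maps $\phi$ and $\psi$ act on $I$ as
$\mu\phi\oplus\rho$ and $\mu\psi\oplus\rho$, and this pair has class zero in
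$KK(A,I)$. Let $u_n\in1+I$ be given by \ref{classical}(1). The element
$u_n\phi(a)u_n^*-\psi(a)$ belongs to $I$, so its norm equals its norm as a
multiplier of $I$. Hence it tends to $0$. The diagonal argument gives $u$. If both
lifts are unital, $u$ commutes with $1\oplus0$, and we take its upper left corner.
\end{proof}

\section{The existence theorems}

We keep the hypotheses of Section 4.

\begin{thm}\label{exist}
Let $\theta:A\to B^\infty$ be a unital homomorphism.

{\rm(1)} If $[\theta]$ lies in the image of $q_*:KK(A,B_\infty)\to KK(A,B^\infty)$,
then $\theta$ has a lift.

{\rm(2)} If $\psi$ is a lift of $\theta$ and $y\in KK(A,J)$, then there is a lift
$\phi$ with $[\phi,\psi]=y$.
\end{thm}

\begin{proof}
(1) By exactness, the boundary of $[\theta]$ in $KK^1(A,J)$ is zero. This boundary is
the class of the pullback of $0\to M_2(J)\to M_2(B_\infty)\to M_2(B^\infty)\to0$ along
$\theta\oplus0$. So we can choose $S$ such that $0\to S_0\to S\to A\to0$ has class
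zero. Apply \ref{room}. The extension $0\to I\to S+I\to A\to0$ has class zero by
naturality, and its Busby invariant has the form required in \ref{classical}(2). So
it splits, and a splitting is a lift of $\theta$.

(2) Choose $S$ containing $\psi(A)$ such that $y$ comes from $KK(A,S_0)$, and apply
\ref{room}. By \ref{classical}(3), $y$ is the image of a class
$[\rho',\rho]\in KK(A,I)$. Put
$$
\phi(a)=\psi(a)+(\rho'(a)-\rho(a)),
$$
where the second term lies in $\K(H)\subset I$. Since $\psi(a)$ multiplies $\K(H)$ as
$\rho(a)$ does, $\phi$ is a homomorphism, and hence a lift. The pair $(\phi,\psi)$
acts on $I$ as $(\mu\psi\oplus\rho',\mu\psi\oplus\rho)$. So $[\phi,\psi]=y$.
\end{proof}

If $r:\mathbb N\to\mathbb N$ tends to infinity, then $r^*(x_n)=(x_{r(n)})$ defines an
endomorphism $r^*$ of $E$. It fixes $\iota(B)$ pointwise. It also induces the
identity on $E/J$, because the sequences in $E$ are $\|\cdot\|_2$-Cauchy.

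\begin{lem}\label{key}
Let $\phi:A\to E$ be a homomorphism such that $[\phi]=\iota_*\kappa$ in $KK(A,E)$ for
some $\kappa\in KK(A,B)$. Then $[r^*\phi,s^*\phi]=0$ in $KK(A,J)$ whenever $r$ and
$s$ tend to infinity.
\end{lem}

\begin{proof}
Form $P$ and $\Delta$ as in \ref{KK}, for the ideal $J$ of $E$. Then $F=(r^*,s^*)$ is
a homomorphism from $E$ to $P$, and $F\circ\iota=\Delta\circ\iota$. Therefore
$$
[F\circ\phi]=F_*\iota_*\kappa=\Delta_*\iota_*\kappa .
$$
The component of this class in $KK(A,J)$ is zero, and by definition it is
$[r^*\phi,s^*\phi]$.
\end{proof}

\begin{thm}\label{hom}
Let $\theta:A\to\M_B$ be a unital homomorphism. Let $\kappa\in KK(A,B)$ satisfy
$\kappa_*[1_A]=[1_B]$, and suppose that its image in $KK(A,\M_B)$ is $[\theta]$. Then
there are a unital homomorphism $\alpha:A\to B$ and a unitary $w\in\M_B$ such that
$\alpha=\Ad w\circ\theta$ and $\alpha_*=\kappa_*$ on $K_*(A)$.
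\end{thm}

\begin{proof}
By \ref{exist}(1), $\theta$ has a lift $\psi$. It takes values in $M_2(E)$, because
$E=q^{-1}(\M_B)$. The class $\iota_*\kappa-[\psi]\in KK(A,E)$ vanishes in
$KK(A,\M_B)$, so it comes from $KK(A,J)$. By \ref{exist}(2) there is therefore a lift
$\phi$ with
$$
[\phi]=\iota_*\kappa\quad\text{in }KK(A,E).
$$

The projections $\phi(1)$ and $1\oplus0$ define a Cuntz pair on $\C$. Its class in
$K_0(J)$ vanishes in $K_0(E)$, and so is zero since $K_1(\M_B)=0$. By \ref{unique} for
the algebra $\C$, we may conjugate $\phi$ by a unitary in $1+M_2(J)$ so that it
becomes unital. This does not change $[\phi]$. By the Choi--Effros theorem, $\phi$ is
represented by completely positive contractions $\phi_n:A\to B$.

Let $\mathcal F\subset A$ be finite and $\ep>0$. We claim that for all sufficiently
large $m$ and $n$ there is a unitary $u\in B$ with
$$
\|u-1\|_2<\ep\qquad\text{and}\qquad\|u\phi_m(a)u^*-\phi_n(a)\|<\ep\quad(a\in\mathcal F).
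$$
Otherwise there are $r(k),s(k)\to\infty$ such that this fails for every pair
$(m,n)=(r(k),s(k))$. But $r^*\phi$ and $s^*\phi$ are unital lifts of $\theta$. By
\ref{key} and \ref{unique} they are conjugate by a unitary in $1+J$. This is a
contradiction.

Take increasing finite sets $\mathcal F_k$ with dense union in $A$. By the claim there
are integers $n(1)<n(2)<\cdots$ and unitaries $u_k\in B$ with
$$
\|u_k-1\|_2<2^{-k}\qquad\text{and}\qquad
\|u_k\phi_{n(k+1)}(a)u_k^*-\phi_{n(k)}(a)\|<2^{-k}\quad(a\in\mathcal F_k).
$$
Put $w_k=u_1\cdots u_{k-1}$. Then $\Ad w_k\circ\phi_{n(k)}$ converges pointwise in norm
to a unital homomorphism $\alpha:A\to B$. Moreover $W=(w_k)$ is a unitary in $E$, and
$\iota\circ\alpha=\Ad W\circ n^*\phi$. Applying $q$ gives $\alpha=\Ad w\circ\theta$ with
$w=q(W)$. Since $n^*\iota=\iota$, we also get $\iota_*\alpha_*=\iota_*\kappa_*$ on
$K$-theory. Finally $K_*(B)\to K_*(B_\infty)$ is injective, because an equivalence of
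projections or a homotopy of unitaries over $B_\infty$ yields one over $B$ in every
late coordinate. So $\alpha_*=\kappa_*$.
\end{proof}

\section{The classification theorem}

We use Elliott's one-sided intertwining in the following form
\cite[Proposition 2.3.5]{R}. Let $\alpha:A\to B$ be a unital embedding of separable
\CA s. Suppose that there are unitaries $u_n\in B$ with $\|[u_n,\alpha(a)]\|\to0$ and
${\rm dist}(u_n^*bu_n,\alpha(A))\to0$ for all $a\in A$ and $b\in B$. Then $\alpha$ is
approximately unitarily equivalent to an isomorphism.

\begin{lem}\label{dense}
Let $A$ and $B$ be unital separable infinite dimensional simple nuclear \CA s with
tracial rank at most one. Let $\alpha:A\to B$ be a unital homomorphism which is a
$KK$-equivalence and extends to a $\|\cdot\|_2$-isometric isomorphism $\M_A\to\M_B$.
Then $\alpha$ is approximately unitarily equivalent to an isomorphism.
\end{lem}

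\begin{proof}
Regard $A$ as a subalgebra of $B$. Then $A_\infty\subset B_\infty$ and
$J_A=J_B\cap A_\infty$. The unit ball of $A$ is $\|\cdot\|_2$-dense in that of $B$, so
$A^\infty=B^\infty$. Restriction $\alpha^*:KK(B,D)\to KK(A,D)$ is bijective for every
$D$.

Let $\theta=q\circ\iota_B:B\to B^\infty=A^\infty$. The class
$(\alpha^*)^{-1}[\iota_A]\in KK(B,A_\infty)$ maps to $[\theta]$, as one sees by
restricting to $A$. By \ref{exist}(1), with the roles of $A$ and $B$ exchanged,
$\theta$ has a lift $\psi_0:B\to M_2(A_\infty)$. By \ref{exist}(2) there is another
such lift $\psi$ with
$$
\alpha^*[\psi,\psi_0]=[\iota_A,\psi_0|_A]\quad\text{in }KK(A,J_A).
$$
This says that $[\psi|_A,\iota_A]=0$. By \ref{unique} we may conjugate $\psi$ by a
unitary in $1+M_2(J_A)$ so that $\psi|_A=\iota_A$. In particular $\psi$ is now a unital
map $B\to A_\infty$.

Viewed as maps into $B_\infty$, both $\psi$ and $\iota_B$ are unital lifts of $\theta$.
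They agree on $A$, so $\alpha^*[\iota_B,\psi]=0$, and hence $[\iota_B,\psi]=0$ in
$KK(B,J_B)$. By \ref{unique} there is a unitary $u\in B_\infty$ with
$u^*\iota_B(b)u=\psi(b)\in A_\infty$ for all $b\in B$. It commutes with $\iota_B(A)$. A
sequence of unitaries representing $u$ satisfies the hypotheses of the one-sided
intertwining.
\end{proof}

\begin{df}\label{inv}
An \emph{isomorphism of invariants} from $A$ to $B$ is a triple
$(\gamma_0,\gamma_1,\gamma_2)$. Here $\gamma_0:K_0(A)\to K_0(B)$ is an order isomorphism
with $\gamma_0[1_A]=[1_B]$, $\gamma_1:K_1(A)\to K_1(B)$ is an isomorphism, and
$\gamma_2:T(A)\to T(B)$ is an affine homeomorphism such that
$$
\gamma_2^{-1}(\tau)(x)=\tau(\gamma_0(x))\qquad(\tau\in T(B),\ x\in K_0(A)).
$$
\end{df}

\begin{thm}\label{final}
Let $A$ and $B$ be unital separable simple nuclear \CA s with $TR(A)\le1$ and
$TR(B)\le1$ which satisfy the UCT. Then $A\cong B$ if and only if there is an
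isomorphism of invariants from $A$ to $B$. Moreover, every isomorphism of invariants
is induced by an isomorphism $A\to B$.
\end{thm}

\begin{proof}
An isomorphism of algebras clearly induces an isomorphism of invariants. Conversely,
let $(\gamma_0,\gamma_1,\gamma_2)$ be given. For $M_l$ the pairing has range
$\frac1l\mathbb Z$. In the infinite dimensional case, by \ref{approx}(3), it takes
arbitrarily small positive values. So if one algebra is $M_l$, then so is the other,
and there is nothing more to prove. Assume that both are infinite dimensional.

By \ref{tracial} there is an isomorphism $\theta:\M_A\to\M_B$ with
$\tau\circ\theta=\gamma_2^{-1}(\tau)$ for all $\tau\in T(B)$. By the UCT there is
$\kappa\in KK(A,B)$ which induces $\gamma_0$ and $\gamma_1$. By \ref{rr} and \ref{K0},
$K_1(\M_B)=0$ and $K_0(\M_B)=\Aff T(B)$, which is divisible. So the UCT gives
$$
KK(A,\M_B)={\rm Hom}(K_0(A),\Aff T(B)).
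$$
The identity in \ref{inv} says precisely that $\kappa$ and $\theta|_A$ define the same
element of this group.

Theorem \ref{hom} now gives a unital homomorphism
$\alpha=\Ad w\circ\theta|_A:A\to B$ which induces $\gamma_0$ and $\gamma_1$. It also
satisfies $\tau\circ\alpha=\gamma_2^{-1}(\tau)$, and it extends to the
$\|\cdot\|_2$-isometric isomorphism $\Ad w\circ\theta$. Since both algebras satisfy
the UCT and $\alpha_*$ is bijective, $\alpha$ is a $KK$-equivalence \cite{RS}. By
\ref{dense}, $\alpha$ is approximately unitarily equivalent to an isomorphism. That
isomorphism induces $(\gamma_0,\gamma_1,\gamma_2)$.
\end{proof}

\begin{rem}
Theorem 10.10 of \cite{L4} is worded with the approximate UCT, while the statement in
the abstract of \cite{L4} has the UCT. Dadarlat proved that the two conditions are
equivalent for separable nuclear \CA s \cite[Section 5]{D}. So Theorem \ref{final}
covers both wordings.
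\end{rem}

\end{document}
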